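\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1.2in, bottom=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\secret}{secret}
\DeclareMathOperator{\guess}{guess}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
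\begin{large}
THE OPTIMAL DILATION IN SUPERSTRONG DOMINATION FOR SUMS OF INDEPENDENT SYMMETRIC RANDOM VECTORS
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{footnotesize}
\begin{center}
\parbox{0.8\textwidth}{
\noindent\textbf{Abstract.}
Bednorz and Tkocz proved that superstrong domination passes from independent symmetric random vectors to their sums, at the price of enlarging its two constants, a probability factor and a dilation. We determine exactly which dilations are possible. If the summands compare with constants $(\kappa,\lambda)$ and $\kappa>1$, then the sums compare with the optimal dilation $\kappa\lambda$ and a factor $O(\kappa+(\kappa-1)^{-1})$. For $\kappa=1$ this fails: without an additional dilation, the best factor for $n$ summands is $2^{n-1}$.
}
\end{center}
\end{footnotesize}

\bigskip

\section{Introduction}

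Comparison principles let one estimate a sum of independent random vectors by replacing its terms with simpler ones. The model is the contraction principle: shrinking the coefficients of a Rademacher sum at most doubles the probability that its norm exceeds a given level, and the level does not have to be moved. This article asks how far the level has to be moved when the summands are compared only through symmetric convex sets.

For symmetric random vectors $X,Y$ in a real separable Banach space $E$ and $\kappa,\lambda\geq1$, write $X\prec_{(\kappa,\lambda)}Y$ if
\[
\p{X\notin K}\leq\kappa\,\p{\lambda Y\notin K}
\]
for all closed convex symmetric sets $K\subset E$. This is the \emph{superstrong domination} of Kwapie\'n and Woyczy\'nski \cite{KW}. We call $\kappa$ the \emph{factor} and $\lambda$ the \emph{dilation}. Throughout, $X_1,\ldots,X_n$ and $Y_1,\ldots,Y_n$ are independent symmetric random vectors in $E$.

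That this relation passes to sums was first known for summands lying on fixed lines (Theorem 3.2.1 in \cite{KW}, credited there to Jain and Marcus) and, with $\kappa=\lambda=1$, for log-concave vectors (Kanter \cite{Kan}). The general case, a question from \cite{KW}, was settled by Bednorz and Tkocz \cite{BT}: if $X_i\prec_{(\kappa,\lambda)}Y_i$ for all $i$, then
\begin{equation}\label{eq:BT}
\sum X_i\prec_{(16\lceil\kappa\rceil/\alpha,\ (1+\alpha)\lceil\kappa\rceil\lambda)}\sum Y_i,\qquad 0<\alpha\leq1.
\end{equation}
We know of no later improvement.

No dilation below $\kappa\lambda$ can work for all $n$. Indeed, in $\ell_1^n$ take $X_i=\pm e_i$ and $Y_i=\delta_iX_i/\lambda$, where the $\delta_i$ are independent Bernoulli variables with mean $1/\kappa$. Then $\|\sum X_i\|=n$, whereas $\|\sum Y_i\|/n\to1/(\kappa\lambda)$ in probability. The same example with $n=1$ shows that the factor is at least $\kappa$, whatever the dilation. Our first result attains the dilation $\kappa\lambda$, removing both the rounding and the term $1+\alpha$ from \eqref{eq:BT}.

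\begin{theorem}\label{thm:main}
Let $\kappa>1$ and $\lambda\geq1$. If $X_i\prec_{(\kappa,\lambda)}Y_i$ for all $i\leq n$, then
\[
\sum X_i\prec_{(\kappa',\,\kappa\lambda)}\sum Y_i,\qquad\text{where }\ \kappa'=3500\Big(\kappa+\frac1{\kappa-1}\Big).
\]
\end{theorem}

Thus, for $\kappa$ bounded away from $1$, the factor has the optimal order as well. As in \cite{BT}, the proof goes through a proxy for the tail probability. Ours divides the amount by which a linear functional of the sum exceeds the level by the Euclidean norm of its terms, \emph{the largest term being left out}.

For $\kappa=1$ and summands on fixed lines, the contraction principle gives the factor $2$ with no change of dilation (see Theorem 4.4 in \cite{LT}). One might therefore expect the singularity at $\kappa=1$ to be removable. Our second result shows that it is not, and that the trivial bound is the true one.

\begin{theorem}\label{thm:one}
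If $X_i\prec_{(1,1)}Y_i$ for all $i\leq n$, then $\sum X_i\prec_{(2^{n-1},1)}\sum Y_i$. The factor $2^{n-1}$ is optimal. In fact, for all $n\geq2$ and $\eta>0$ there are a finite-dimensional space, vectors $X_i\prec_{(1,1)}Y_i$ in it and a closed convex symmetric set $K$ such that
\[
\p{\sum X_i\notin K}\geq1-\eta,\qquad\p{\sum Y_i\notin K}\leq2^{1-n}+\eta.
\]
\end{theorem}

Together, the two theorems describe all the possible dilations: \emph{$(\kappa,\lambda)$-domination of the summands implies domination of the sums with dilation $\lambda'$ and a factor independent of $n$ and $E$ if and only if $\lambda'\geq\kappa\lambda$ when $\kappa>1$, and if and only if $\lambda'>\lambda$ when $\kappa=1$.} Since the set $K$ in Theorem \ref{thm:one} is closed, it also follows that the best factor in Theorem \ref{thm:main} tends to infinity as $\kappa\downarrow1$. We do not determine the rate.

The numerical constant in Theorem \ref{thm:main} is large. So we add a short argument which improves \eqref{eq:BT} for every choice of the parameters.

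\begin{theorem}\label{thm:explicit}
Let $\kappa,\lambda\geq1$ and $\alpha>0$. If $X_i\prec_{(\kappa,\lambda)}Y_i$ for all $i\leq n$, then
\[
\sum X_i\prec_{(2\kappa+(2\kappa-1)/\alpha,\ (1+\alpha)\kappa\lambda)}\sum Y_i.
\]
\end{theorem}

For $\kappa=1$ the factor is $2+1/\alpha$. No dilation allows a factor below $2$: let $Y_1,Y_2$ be random signs, $X_1$ a random sign, $X_2=0$ and $K=\{0\}$.

\section{Auxiliary results}

We write $[n]=\{1,\ldots,n\}$ and $|\cdot|$ for the Euclidean norm. Unless they are fixed explicitly, $\eps_1,\eps_2,\ldots$ are independent uniform signs. For vectors $y_i$ in a normed space and $J\subset[n]$, L\'evy's inequality gives
\begin{equation}\label{eq:levy}
\PP\Big(\big\|\sum_{i\in J}\eps_iy_i\big\|>1\Big)\leq2\,\PP\Big(\big\|\sum_{i\leq n}\eps_iy_i\big\|>1\Big).
\end{equation}
If $\Delta=(\Delta_1,\ldots,\Delta_n)$ has independent centred coordinates, then symmetrisation and the sharp Khinchin inequality (see \cite{LO}) give
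\begin{equation}\label{eq:MZ}
\E|\Delta|\leq2\sqrt2\,\E\big|{\sum}\Delta_i\big|.
\end{equation}
Lemma 4 of \cite{BT}, proved by exchanging one vector at a time, yields the following. If $X_i\prec_{(1,1)}Y_i$ and $\varphi\colon E^n\to[0,\infty)$ is continuous, and even and convex in each variable, then
\begin{equation}\label{eq:swap}
\p{\varphi(X_1,\ldots,X_n)>t}\leq\p{\varphi(Y_1,\ldots,Y_n)>t},\qquad t\geq0.
\end{equation}

We use three more classical facts. Strassen's theorem \cite{St} says that if $U,V$ are bounded random vectors in $\R^d$ and $\E\varphi(U)\leq\E\varphi(V)$ for all convex $\varphi$, then they can be coupled so that $\E(V\mid U)=U$. The minimax theorem (see \cite{Si}) says that if each member of a convex family of continuous affine functions on a compact convex set is nonpositive somewhere, then all of them are nonpositive at a common point. Finally, if $W$ is a centred Gaussian vector with covariance $\tau^2\mathrm{Id}$ and $K$ is convex and symmetric, then $z\mapsto\p{W+z\in K}$ is even, $\tau^{-1}$-Lipschitz and, by \cite{Pr}, log-concave.

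Let $f$ be a bounded function of independent variables $\xi_1,\ldots,\xi_n$. Let $f^{(i)}$ be its value after $\xi_i$ is replaced by an independent copy, and let $f=f_0+\ldots+f_n$ be its orthogonal (Hoeffding) decomposition by degree. Then (see Chapter 8 of \cite{OD})
\begin{equation}\label{eq:energy}
\cE(f):=\sum_i\E(f-f^{(i)})_+^2=\sum_kk\,\E f_k^2\geq\Var f.
\end{equation}
If the variables are random signs and $f^i$ is the value after the $i$th sign is reversed, then
\begin{equation}\label{eq:signs}
\cE(f)=\frac12\sum_i\E(f-f^i)_+^2=\frac12\sum_i\E f(f-f^i).
\end{equation}

We need to improve on \eqref{eq:energy} when the support of $f$ stays small after conditioning on any one variable. The next lemma is an elementary instance of the expansion of such ``global'' sets, a principle due to Bourgain \cite{Fr} and developed in \cite{KLLM}.

\begin{lemma}\label{lm:global}
Let $A=\{f\neq0\}$. If $\p{A}\leq\frac1{50}$ and $\p{A\mid\xi_i}\leq\frac14$ almost surely for every $i$, then $\cE(f)\geq\frac32\E f^2$.
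\end{lemma}
\begin{proof}
Write $f_1=\sum g_i(\xi_i)$ with centred $g_i$. Since $\E(\sum_{i\neq j}g_ig_j)^2\leq2(\E f_1^2)^2$,
\[
\E f_1^2\1_A=\sum_i\E g_i^2\1_A+\E\1_A\sum_{i\neq j}g_ig_j\leq\Big(\frac14+\sqrt{2\p{A}}\Big)\E f_1^2\leq\frac9{20}\E f_1^2.
\]
As $\E f_1^2=\E ff_1\1_A$, the Cauchy--Schwarz inequality gives $\E f_1^2\leq\frac9{20}\E f^2$. It also gives $f_0^2\leq\frac1{50}\E f^2$. It remains to use $\cE(f)\geq2\E f^2-2f_0^2-\E f_1^2$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:one}. A \emph{$p$-random} subset of a finite set contains each point independently with probability $p\in(0,1)$.

\begin{lemma}\label{lm:lists}
Let $Z$ be a $p$-random subset of a finite set and let $\cZ$ be a family of subsets. Call a set \emph{missed} if it has at most $r$ elements and lies in no member of $\cZ$.

\emph{(i)} If $\p{Z\in\cZ}\geq\frac14$, then some set of at most $2rp^{-r}$ points meets every missed set.

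\emph{(ii)} If $\p{Z\in\cZ}\geq\frac12$, then there is a list of at most $4/p$ singletons and at most $(2rp^{-r})^2$ two-element sets such that every missed set contains a set from the list.
\end{lemma}
\begin{proof}
(i) If there are $t$ disjoint missed sets, then $(1-p^r)^t\geq\frac14$, so $t\leq2p^{-r}$. Take the union of a maximal disjoint family.

(ii) Let $H$ be the set of points $v$ with $\p{Z\in\cZ\mid v\in Z}<\frac14$. For $v\in H$ the covariance of $\1_{\{Z\in\cZ\}}$ and $\1_{\{v\in Z\}}$ is at most $-p/4$. Bessel's inequality gives $|H|(p/4)^2/p\leq\frac14$, so $|H|\leq4/p$. Let $U$ be the set from (i). For $v\in U\setminus H$, apply (i) to the family $\{S\setminus\{v\}:v\in S\in\cZ\}$ on the ground set with $v$ removed, obtaining a set $U_v$. A missed set disjoint from $H$ contains some $v\in U\setminus H$, and then also a point of $U_v$. So list the points of $H$ and the pairs $\{v,v'\}$ with $v\in U\setminus H$, $v'\in U_v$.
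\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Replacing $Y_i$ by $\lambda Y_i$, we assume that $\lambda=1$. A nonempty closed convex symmetric set in $E$ is a countable intersection of symmetric slabs, and domination is preserved by continuous linear maps. Hence we may take $E=\R^d$ with the maximum norm $\|\cdot\|$, and it suffices to prove that
\begin{equation}\label{eq:goal}
\p{\|{\sum}X_i\|>\kappa}\leq\kappa'\beta,\qquad\text{where }\ \beta=\p{\|{\sum}Y_i\|>1}.
\end{equation}
Let $B$ be the closed unit ball. We assume that $\beta\leq1/400$, as otherwise \eqref{eq:goal} is trivial.

\subsection{A self-normalised proxy}

For $b\in\R^n$ let $R(b)=\min_i(\sum_{j\neq i}b_j^2)^{1/2}$. This is nondecreasing in each $|b_j|$. For $b\in[-1,1]^n$ we have $\sum b_j-1\leq\sqrt nR(b)$, so with the convention $0/0=0$ the function
\[
\Phi(b)=\frac{(\sum b_j-1)_+}{R(b)}
\]
is bounded. For $y\in B^n$ put
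\[
F(y)=\max_\ell\Phi(\ell(y_1),\ldots,\ell(y_n)),
\]
where $\ell$ runs over the coordinate functionals and their negatives. Then $F(y)>0$ exactly when $\|\sum y_j\|>1$. The function $F$ is a relative of Talagrand's convex distance, and the next lemma plays the role of the self-bounding property of that distance (see \cite{BLM}).

\begin{lemma}\label{lm:grad}
Let $t\in\{0,-1\}$ and let $y^j$ be obtained from $y\in B^n$ by multiplying $y_j$ by $t$. Then
\[
\sum_j(F(y)-F(y^j))_+^2\leq F(y)^2+(1-t)^2\1_{\{F(y)>0\}}.
\]
\end{lemma}
\begin{proof}
Suppose that $F(y)=\Phi(b)>0$, where $b_j=\ell(y_j)$, and let $|b_i|$ be maximal. Multiplying $b_j$ by $t$ does not increase $R(b)$, so $F(y^j)\geq F(y)-(1-t)|b_j|/R(b)$. Thus the terms with $j\neq i$ add up to at most $(1-t)^2$. The remaining term is at most $F(y)^2$.
\end{proof}

\subsection{Upper and lower bounds for the proxy}

\begin{lemma}\label{lm:upper}
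There are symmetric Borel sets $D_i\subset B$ such that, with $Y_i'=Y_i\1_{\{Y_i\in D_i\}}$,
\[
\sum_i\p{Y_i\notin D_i}\leq200\beta\qquad\text{and}\qquad\E F(Y_1',\ldots,Y_n')\leq75\beta.
\]
\end{lemma}
\begin{proof}
Put $q(y)=\PP_\eps(\|\sum\eps_jy_j\|>1)$ and $Y=(Y_1,\ldots,Y_n)$, so that $\E q(Y)=\beta$. The event $A=\{q(Y)>\frac18\}$ has probability $a\leq8\beta\leq\frac1{50}$. Define
\[
D_i=\{z\in\R^d:\ \p{A\mid Y_i=z}\leq\tfrac14\}.
\]
These sets are symmetric. They lie in $B$, because $\|y_i\|>1$ forces $q(y)\geq\frac12$ by \eqref{eq:levy}. If $N=\sum\1_{\{Y_i\notin D_i\}}$ and $m=\E N$, then
\[
m/4\leq\E N\1_A\leq\sqrt{(m+m^2)a}.
\]
Hence $m\leq a/(\frac1{16}-a)\leq200\beta$, which is the first assertion.

For $y\in(\R^d)^n$ let $J(y)=\{j:y_j\in D_j\}$. For $J\subset J(y)$ consider the function of signs $F_J(\eps)=F((\eps_jy_j\1_{\{j\in J\}})_{j\leq n})$, and set
\[
H(y)=\max_{J\subset J(y)}(\E_\eps F_J^2)^{1/2}.
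\]

We first vary the signs. By \eqref{eq:levy}, $\PP_\eps(F_J>0)\leq2q(y)$. So if $q(y)\leq\frac18$, then \eqref{eq:energy}, \eqref{eq:signs} and Lemma \ref{lm:grad} with $t=-1$ give
\[
\tfrac34\E_\eps F_J^2\leq\Var_\eps F_J\leq\tfrac12\E_\eps F_J^2+4q(y).
\]
Therefore
\begin{equation}\label{eq:small}
H(y)^2\leq16q(y)\leq2\quad\text{and}\quad\E_\eps F_{J(y)}\leq H(y)\sqrt{2q(y)}\leq6q(y)\qquad\text{if }q(y)\leq\tfrac18.
\end{equation}

Next we vary the vectors. By \eqref{eq:small}, $G=(H(Y)-\sqrt2)_+$ vanishes off $A$, so $\p{G>0\mid Y_i=z}\leq\frac14$ for $z\in D_i$. If $y_i\notin D_i$, then no change of $y_i$ can decrease $H(y)$. So for $z\notin D_i$ we have $\p{G>0\mid Y_i=z}\leq\p{G>0}\leq a$. Thus Lemma \ref{lm:global} applies to $G$.

Let $J$ attain the maximum in $H(y)$, and let $y^{(j)}$ differ from $y$ only in the $j$th vector. The set $J\setminus\{j\}$ is admissible for $y^{(j)}$. By the triangle inequality in $L_2$ and Lemma \ref{lm:grad} with $t=0$,
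\[
\sum_j(H(y)-H(y^{(j)}))_+^2\leq\sum_j\E_\eps(F_J-F_{J\setminus\{j\}})_+^2\leq H(y)^2+1.
\]
Consequently,
\[
\tfrac32\E G^2\leq\cE(G)\leq\E(H(Y)^2+1)\1_{\{G>0\}}\leq\E G^2+2\sqrt2\,\E G+3a.
\]
Since $(\E G)^2\leq a\E G^2$, this yields $(\E G)^2\leq4\sqrt2\,a\E G+6a^2$, and so $\E G\leq7a$. Finally, by symmetry and \eqref{eq:small},
\[
\E F(Y_1',\ldots,Y_n')=\E\,\E_\eps F_{J(Y)}\leq6\beta+\E H(Y)\1_A\leq6\beta+(7+\sqrt2)a\leq75\beta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:lower}
Let $b\in[-1,1]^n$ be a random vector with independent coordinates and $\sum\E b_j>1$. If $\theta>0$ and $\E|b_j-\E b_j|\geq\theta|\E b_j|$ for all $j$, then $\E\Phi(b)\geq(128+6/\theta)^{-1}$.
\end{lemma}
\begin{proof}
We first note that every bounded random vector $M$ with independent coordinates satisfies
\begin{equation}\label{eq:trim}
\E|M|R(M)\leq(\E|M|)^2.
\end{equation}
Indeed, $T_j=(\sum_{i\neq j}M_i^2)^{1/2}$ is independent of $M_j$, and for fixed $M_j$ the ratio $M_j^2/|M|$ is nonincreasing in $T_j$. By Chebyshev's association inequality,
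\[
\E|M|R(M)\leq\sum_j\E\frac{M_j^2}{|M|}T_j\leq\sum_j\E\frac{M_j^2}{|M|}\,\E T_j\leq(\E|M|)^2.
\]

Put $m=\E b$, $\Delta=b-m$, $Z=\sum\Delta_j$ and $z=\E|Z|$. By Jensen's inequality and \eqref{eq:MZ},
\[
\theta|m|\leq\E|\Delta|\leq2\sqrt2z.
\]
In particular $z>0$. Let $\Delta'$ be an independent copy of $\Delta$ and $M_j=|\Delta_j|+|\Delta_j'|$. Exchanging $\Delta_j$ with $\Delta_j'$ does not alter $M$, so Jensen's inequality and \eqref{eq:trim} give
\[
\E|Z|R(\Delta)\leq\E\big|{\sum}(\Delta_j-\Delta_j')\big|R(M)=\E\big|{\sum}\eps_j(\Delta_j-\Delta_j')\big|R(M)\leq\E|M|R(M)\leq32z^2.
\]
Since $R(b)\leq|m|+R(\Delta)$ and $\E Z_+=z/2$, we obtain $\E Z_+R(b)\leq(32+\sqrt2/\theta)z^2$. Moreover $Z_+\leq\Phi(b)R(b)$, because $\sum m_j>1$. By the Cauchy--Schwarz inequality,
\[
z^2/4=(\E Z_+)^2\leq\E\Phi(b)\cdot\E Z_+R(b)\leq\E\Phi(b)\,(32+\sqrt2/\theta)z^2.\qedhere
\]
\end{proof}

\subsection{A martingale coupling}

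Multiplying by Bernoulli variables in order to absorb $\kappa$ is a device from \cite{KW}, used also in \cite{BT}. Here these variables will in addition supply the fluctuation required by Lemma \ref{lm:lower}.

\begin{lemma}\label{lm:coupling}
Let $X\prec_{(\kappa,1)}Y$ in $\R^d$, let $D\subset B$ be a symmetric Borel set and $Y'=Y\1_{\{Y\in D\}}$. One can couple $X$ and $Y'$ with a vector $X'$ and a Bernoulli variable $\delta$ of mean $1/\kappa$, independent of $X'$, so that
\[
\p{X\neq X'}\leq\kappa\p{Y\notin D}\qquad\text{and}\qquad\E(Y'\mid X',\delta)=\delta X'.
\]
\end{lemma}
\begin{proof}
Let $\gamma=\kappa\p{Y\notin D}$. If $\gamma\geq1$, take $X'=0$. Otherwise let $\mathcal W$ be the set of even functions $w\colon\R^d\to[0,1]$ which vanish off $B$ and satisfy $\E w(X)\geq1-\gamma$. It is convex and weakly compact in $L_2$ of the law of $X$.

Let $\varphi\colon\R^d\to\R$ be even and convex with $\varphi(0)=0$. Let $\bar\varphi$ equal $\varphi$ on $B$ and $+\infty$ off $B$. Domination gives $\p{X\notin B}\leq\gamma$ and
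\[
\p{\bar\varphi(X)>t}\leq\kappa\p{\bar\varphi(Y)>t}\leq\kappa\p{\varphi(Y')>t}+\gamma,\qquad t\geq0.
\]
Remove from the law of $X$ the mass $\gamma$ on which $\bar\varphi$ is largest, splitting a level set proportionally if necessary. What remains has a density $w\in\mathcal W$ with $\E w(X)\1_{\{\varphi(X)>t\}}\leq\kappa\p{\varphi(Y')>t}$ for $t\geq0$. Thus
\[
\E w(X)\varphi(X)\leq\kappa\E\varphi(Y').
\]
By the minimax theorem, a single $w\in\mathcal W$ satisfies this for all such $\varphi$.

Given $X$, let $X'=X$ with probability $w(X)$ and $X'=0$ otherwise. Then $\E\varphi(\delta X')\leq\E\varphi(Y')$ for all $\varphi$ as above. Both vectors are symmetric, so this extends to all convex $\varphi$. Now draw $Y'$, given $\delta X'$, according to Strassen's theorem.
\end{proof}

\subsection{Conclusion of the proof}

Take the sets $D_i$ from Lemma \ref{lm:upper} and apply Lemma \ref{lm:coupling} independently for each $i$. Condition on values of $X_1',\ldots,X_n'$ with $\|\sum X_i'\|>\kappa$, and choose a signed coordinate functional $\ell$ with $\sum\ell(X_i')>\kappa$. Under this conditioning the variables $b_i=\ell(Y_i')$ are independent, their means are $\ell(X_i')/\kappa$, and
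\[
\E|b_i-\E b_i|\geq\E|\delta_i-1/\kappa|\cdot|\ell(X_i')|=2(1-1/\kappa)|\E b_i|.
\]
By Lemma \ref{lm:lower}, the conditional expectation of $F(Y_1',\ldots,Y_n')$ is at least $(131+\frac3{\kappa-1})^{-1}$. Lemma \ref{lm:upper} now gives
\[
\p{\|{\sum}X_i\|>\kappa}\leq\sum\p{X_i\neq X_i'}+\p{\|{\sum}X_i'\|>\kappa}\leq200\kappa\beta+75\Big(131+\frac3{\kappa-1}\Big)\beta.
\]
Since $\kappa+\frac1{\kappa-1}\geq3$, this implies \eqref{eq:goal}.\hfill$\square$

\section{Proof of Theorem \ref{thm:one}}

\subsection{The upper bound and a finite model}

For a continuous seminorm, apply \eqref{eq:swap} to $\varphi(y)=\max_\eps\|\sum\eps_iy_i\|$. If $\varphi(y)>1$, then at least two of the $2^n$ choices of signs give a value above $1$. Hence
\[
\p{\|{\sum}X_i\|>1}\leq\p{\varphi(Y_1,\ldots,Y_n)>1}\leq2^{n-1}\p{\|{\sum}Y_i\|>1},
\]
which proves the first assertion. The example rests on the following finite statement.

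\begin{proposition}\label{pr:model}
Let $n\geq2$ and $a,\rho\in(0,1)$. There are finite probability spaces $\cX_i$ and $\Omega_i$ for $i\leq n$, a set $\cN\subset\prod\Omega_i$ of measure at most $\rho$, and functions
\[
h_i^{x,\sigma}\colon\Omega_i\times\{\pm1\}\to\R,\qquad x\in\cX={\textstyle\prod}\cX_i,\quad\sigma\in\{\pm1\}^n,
\]
with the following properties.

\emph{(A)} Let $G\subset\Omega_i$ have measure at least $1-a/16$. For every $x_i\in\cX_i$ outside a set of measure at most $a$, there is a probability measure $\pi$ on $G\times\{\pm1\}$ such that $\int h_i^{x,\sigma}\,\mathrm d\pi\geq0$ for all $\sigma$ and all $x$ with $i$th coordinate $x_i$.

\emph{(B)} If $\omega\notin\cN$ and $\eps\in\{\pm1\}^n\setminus\{\sigma\}$, then $\sum_ih_i^{x,\sigma}(\omega_i,\eps_i)\leq-1$ for all $x$.
\end{proposition}

Property (A) will give the domination, and (B) will separate the sums. We deduce the theorem first.

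\subsection{From the model to random vectors}

Fix a small $a>0$, choose $m$ with $a^{1/m}\geq1-a/16$, and apply the proposition with $\rho=am^{-n}$. Let $\cH=\cX\times\{\pm1\}^n$ and let $C$ exceed all the values $|h_i^{x,\sigma}|$. For $\bar\omega=(\omega^1,\ldots,\omega^m)\in\Omega_i^m$ and a sign $\eps$, define a positive vector and a box in $\R^\cH$ by
\[
\theta_i(\bar\omega,\eps)=\Big(C+\max_{c\leq m}h_i^{x,\sigma}(\omega^c,\eps)\Big)_{(x,\sigma)\in\cH},\qquad Q_i(\bar\omega,\eps)=\{z:-\theta_i(\bar\omega,-\eps)\leq z\leq\theta_i(\bar\omega,\eps)\}.
\]
Note that $Q_i(\bar\omega,-\eps)=-Q_i(\bar\omega,\eps)$. Let $t_i(x_i)\in\R^\cH$ have the coordinate $C$ at those $(x',\sigma)$ with $x_i'=x_i$, and $0$ elsewhere. If $G\subset\Omega_i^m$ has measure at least $a$, then
\begin{equation}\label{eq:hull}
\PP\Big(t_i(x_i)\in\conv\bigcup_{\bar\omega\in G,\ \eps=\pm1}Q_i(\bar\omega,\eps)\Big)\geq1-a.
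\end{equation}
Indeed, one of the $m$ projections of $G$ has measure at least $a^{1/m}$. Apply (A) to it and lift $\pi$ to $G\times\{\pm1\}$. Then $0\leq t_i(x_i)\leq\int\theta_i\,\mathrm d\pi$, so $t_i(x_i)$ lies in the corresponding Minkowski average of the boxes.

Let $N\to\infty$ with all of the above fixed, and put $s=\lfloor N^{1/4}\rfloor$, $\tau=1/\log N$. Let $E$ be the direct sum of $n$ copies $E_i$ of $\R^\cH\otimes\R^N$. Independently for each $i$, define in $E_i$
\[
X_i=W_i+\sigma_it_i(x_i)\otimes e_{J},\qquad Y_i=W_i'+\zeta_i,\qquad\zeta_i=\sum_{l=1}^sz_l\otimes e_{J_l}.
\]
Here $W_i,W_i'$ are centred Gaussian vectors with covariance $\tau^2\mathrm{Id}$, the points $x_i\in\cX_i$ and $\bar\omega_i\in\Omega_i^m$ are random, $\sigma_i,\eps_i$ are random signs, and $J,J_1,\ldots,J_s$ are uniform in $[N]$, all independently. Given these, the $z_l$ are independent uniformly chosen vertices of $Q_i(\bar\omega_i,\eps_i)$. Both $X_i$ and $Y_i$ are symmetric.

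\medskip\noindent\emph{Step 1: separation of the sums.}
Consider the seminorm
\[
\|y\|=\max_{(x,\sigma)\in\cH}\ \max_{j_1,\ldots,j_n\leq N}\Big|\sum_i\sigma_i\,y_i(x,\sigma,j_i)\Big|,\qquad y=(y_1,\ldots,y_n)\in E,
\]
and let $K_0=\{\|y\|\leq nC-\frac12\}$. The Gaussian terms tend to $0$ in probability in this seminorm. Without them, $\|\sum X_i\|\geq nC$. If the indices $J_l$ in $\zeta_i$ are distinct, then all $N$ blocks of $\zeta_i$ lie in $Q_i(\bar\omega_i,\eps_i)$, so
\[
\pm\sigma_i\,\zeta_i(x,\sigma,j)\leq C+\max_ch_i^{x,\sigma}(\omega_i^c,\pm\sigma_i\eps_i)\qquad\text{for all }x,\sigma,j.
\]
Suppose that this holds for every $i$, that the $\eps_i$ are not all equal, and that none of the $m^n$ points $(\omega_1^{c_1},\ldots,\omega_n^{c_n})$ is in $\cN$. Then (B) gives $\|\sum\zeta_i\|\leq nC-1$. Thus
\begin{equation}\label{eq:sep}
\p{\sum X_i\notin K_0}=1-o(1),\qquad\p{\sum Y_i\notin K_0}\leq2^{1-n}+a+o(1).
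\end{equation}

\medskip\noindent\emph{Step 2: approximate domination.}
We show that for large $N$ and all closed convex symmetric $K\subset E_i$,
\begin{equation}\label{eq:approx}
\p{X_i\notin K}\leq\p{Y_i\notin K}+4a.
\end{equation}
All error terms below are uniform in $K$. Let $g(y)=\p{W_i+y\in K}$ and $u=\p{Y_i\in K}-2a$; we may assume that $u>0$. The set $U=\{g\geq u\}$ is convex and symmetric. Since $\E g(\zeta_i)=u+2a$, we have $\p{\zeta_i\in U}\geq2a$. The probability $\p{\zeta_i\in U\mid\bar\omega_i,\eps_i}$ does not depend on $\eps_i$, and the set $G$ of those $\bar\omega_i$ for which it is at least $a$ has measure at least $a$.

Condition on $\bar\omega_i\in G$ and $\eps_i$. The pairs $(z_l,J_l)$ are then i.i.d., so $\psi(z_1,J_1)=\p{\zeta_i\in U\mid z_1,J_1}$ has variance at most $1/s$. Hence $\p{\psi<a/2}\leq4/(a^2s)$. The numbers of boxes and of their vertices do not depend on $N$. Therefore, for all but $o(N)$ indices $j$, we have $\psi(z,j)\geq a/2$ for all $\bar\omega_i\in G$, both signs and all vertices $z$.

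Fix such a $j$. The mean of $\zeta_i$ given $z_1=z$, $J_1=j$ and $\zeta_i\in U$ belongs to $U$. Under this conditioning each $J_l$, $l\geq2$, takes any given value with probability at most $2/(aN)$. So this mean is at Euclidean distance $O(s/\sqrt N)=o(\tau)$ from $z\otimes e_j$. By convexity, $t_i(x_i)\otimes e_j$ is within $o(\tau)$ of $U$ on the event in \eqref{eq:hull}, and then $g(\pm t_i(x_i)\otimes e_j)\geq u-o(1)$. Thus $\p{X_i\in K}\geq u-a-o(1)$, proving \eqref{eq:approx}.

\medskip\noindent\emph{Step 3: exact domination.}
Fix a large $N$, and then $R$ with $\p{|X_i|>R}\leq a$ for all $i$. Let $\tilde X_i$ be $X_i\1_{\{|X_i|\leq R\}}$ with probability $1-8a$, and $0$ otherwise. Let $\tilde Y_i$ be $Y_i$ with probability $1-8a$, and otherwise a centred Gaussian vector in $E_i$ with covariance $4R^2\mathrm{Id}$. All these choices are independent.

Let $K\subset E_i$ be nonempty, closed, convex and symmetric. If $K$ contains the Euclidean ball of radius $R$, then $\tilde X_i\in K$. If not, $K$ lies in a symmetric slab of half-width $R$, which the Gaussian vector misses with probability at least $\frac12$. Then \eqref{eq:approx} gives
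\[
\PP(\tilde X_i\notin K)\leq(1-8a)\p{Y_i\notin K}+4a\leq\PP(\tilde Y_i\notin K).
\]
So $\tilde X_i\prec_{(1,1)}\tilde Y_i$. The modification changes the probabilities in \eqref{eq:sep} by at most $9na$. As $a$ is arbitrary, Theorem \ref{thm:one} follows once Proposition \ref{pr:model} is proved.

\subsection{Construction of the model}

The guiding picture is the doubling strategy. Players in a queue bet in turn on the events $\eps_i=\sigma_i$, with stakes $1,2,4,\ldots$, and betting stops at the first loss. Every bet is fair, yet the total gain is $-1$ unless $\eps=\sigma$. The difficulty is that $h_i^{x,\sigma}$ may not depend on the other players' variables $(\omega_j,\eps_j)$. We therefore let $\omega_i$ encode claims about who precedes $i$ and with which signs. The claims are linear equations over a large field, arranged so that inconsistent claims force $\omega\in\cN$. Polynomials enter as in Shamir's secret sharing \cite{Sh}: for a random polynomial of degree at most $k$, any $k$ values are independent of the top coefficient, while $k+1$ values determine it.

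\medskip\noindent\emph{Parameters.}
Put
\[
p=\frac\rho{3n^2},\qquad k=\lceil4/p\rceil,\qquad M=4n^22^n,\qquad r_0=1,\qquad r_i=2nk(M+2)r_{i-1},
\]
and take an integer $L\geq k+(2r_np^{-r_n})^2$. Below, $i\neq j$ are elements of $[n]$. Let $C_{ij}=[r_i]$ if $i<j$ and $C_{ij}=\{1\}$ if $i>j$. Note that $|C_{ji}|\leq r_{i-1}$. Let $\Lambda_{ij}$ be the set of \emph{labels} $(l,s,S,c)$, where
\[
l\in[L],\quad s=\pm1,\quad c\in C_{ij},\quad S\subset[r_j],\quad|S|=1\text{ if }l\leq k,\quad|S|=2\text{ if }l>k.
\]
Put $\Lambda=\max|\Lambda_{ij}|$ and $p'=p/\Lambda$, and take an integer $L'\geq2\Lambda(p')^{-\Lambda}$.

Form a directed multigraph on $[n]$ with two kinds of arrows from $i$ to $j$:
\begin{itemize}
\item a \emph{backward} arrow for each $(l,s,t)\in[L]\times\{\pm1\}\times[L']$;
\item a \emph{forward} arrow for each $(c,b_0,t_0,\ldots,b_k,t_k)$, where $c\in C_{ji}$, $1\leq b_0<\ldots<b_k\leq r_i$ and $t_0,\ldots,t_k\in[L']$.
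\end{itemize}
Let $\Gamma$ be the set of simple directed cycles, including those of length $2$, whose arrows are all of one kind. Let $\Gamma_i$ consist of those passing through $i$. Only now choose a large finite field $\F$, and let $V$ be its extension of degree $|\Gamma|$. We identify $V$ with $\F^\Gamma$ as a vector space and write $v[\gamma]$ for the coordinates of $v\in V$.

\medskip\noindent\emph{The space $\cX_i$.}
A point $x_i$ consists of the following independent, uniformly distributed data:
\begin{itemize}
\item elements $\alpha_i^b\in V$ for $b\in[r_i]$, which form a set $\cA_i$;
\item elements $f_{ij}^{l,s}\in V$ for $j\neq i$, $l\in[L]$, $s=\pm1$;
\item polynomials $P_{ij}^c$ over $V$ of degree at most $k$, for $j\neq i$, $c\in C_{ij}$. The coefficient of degree $k$ is denoted by $\xi_{ij}^c$.
\end{itemize}
For $x\in\cX$, let $\cK_{ij}(x)\subset\Lambda_{ij}\times V^2$ contain one triple for each label $\mu=(l,s,S,c)$, namely
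\[
\big(\mu,\ f_{ij}^{l,s}+\alpha_j^b,\ P_{ij}^c(\alpha_j^b)\big)\ \text{ if }S=\{b\},\qquad\big(\mu,\ f_{ij}^{l,s}+\alpha_j^b+\alpha_j^{b'},\ 0\big)\ \text{ if }S=\{b,b'\}.
\]
The \emph{secret} of an arrow from $i$ to $j$ is $f_{ji}^{l,s}$ for a backward arrow $(l,s,t)$, and $\xi_{ji}^c$ for a forward arrow $(c,\ldots)$. It depends on $x_j$ only.

\medskip\noindent\emph{The space $\Omega_i$.}
A point $\omega_i=(v_i,w_i,u_i,Z_i)$ consists of the following independent data:
\begin{itemize}
\item a uniform element $v_i\in V$;
\item uniform elements $w_{ij}^{l,s}\in V$ for $j\neq i$, $l\in[L]$, $s=\pm1$, and $w_{ij}^{l,0}\in V$ for $j\neq i$, $l\leq k$ (for $l>k$ we set $w_{ij}^{l,0}=0$);
\item a uniform function $u_i\colon\Gamma_i\to\F$;
\item for each $j\neq i$, a $p$-random set $Z_{ij}\subset V$ and a $p'$-random set $Z_{ij}'\subset\Lambda_{ji}\times V^2$.
\end{itemize}
Put $\cK_{ij}^*(\omega_i)=\{(\mu,w_{ij}^{l,s},w_{ij}^{l,0}):\mu=(l,s,S,c)\in\Lambda_{ij}\}$.

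\medskip\noindent\emph{The functions.}
Fix $x$ and $\sigma$. Say that $(\omega_i,\eps_i)$ \emph{fits} if, for every $j\neq i$,
\[
\cK_{ij}^*(\omega_i)\cap\cK_{ij}(x)\neq\emptyset\qquad\text{and}\qquad w_{ij}^{l,-\eps_i}=f_{ij}^{l,-\eps_i}\ \text{ for all }l.
\]
An arrow $\mathsf a$ leaving $i$ is \emph{active} if, for every $\gamma\in\Gamma$ containing $\mathsf a$,
\begin{equation}\label{eq:active}
u_i(\gamma)=\big(\secret(\mathsf a)-\secret(\mathsf a')\big)[\gamma],
\end{equation}
where $\mathsf a'$ is the arrow of $\gamma$ entering $i$. A \emph{profile} of $i$ is a choice of one active arrow from $i$ to each $j\neq i$. Its \emph{stake} is $0$ if it contains a backward arrow $(l,s,t)$ to some $j$ with $s\neq\sigma_j$. Otherwise its stake is $2^\nu$, where $\nu$ is the number of its backward arrows. Let
\[
g_i=\max_{\text{profiles of }i}\big(2+4n\,\eps_i\sigma_i\cdot\text{stake}\big),
\]
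with $g_i=-M$ if there is no profile. Then $-M\leq g_i\leq M/n$.

Define $A_1>B_1>\ldots>A_{n+2}>B_{n+2}$ by
\[
B_{n+2}=M,\qquad A_t=12B_t^2\max_i|\Omega_i|,\qquad B_{t-1}=nA_t.
\]
The value $h_i=h_i^{x,\sigma}(\omega_i,\eps_i)$ is given by the \emph{first} applicable line of the following table.
\[
\begin{array}{lll}
1. & A_i & \text{if }\cA_j\subset Z_{ij}\text{ for some }j<i,\\
2. & -B_i & \text{if }v_i\notin\cA_i,\\
3. & A_{n+1} & \text{if }\cA_j\subset Z_{ij}\text{ for some }j>i,\\
4. & -B_{n+1} & \text{if }(\omega_i,\eps_i)\text{ does not fit},\\
5. & A_{n+2} & \text{if }\cK_{ji}(x)\subset Z_{ij}'\text{ for some }j\neq i,\\
6. & g_i & \text{otherwise.}
\end{array}
\]

\subsection{Proof of property (B)}

Let $\cN$ be the set of $\omega$ for which one of the following holds for some choice of the indices:
\[
v_j\in Z_{ij},\qquad\cK_{ji}^*(\omega_j)\cap Z_{ij}'\neq\emptyset,\qquad\sum_{i:\,\gamma\in\Gamma_i}u_i(\gamma)=0,\qquad u_i(\gamma)=\big(w_{ji}^{l,s}-w_{ij}^{l',s'}\big)[\gamma].
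\]
The number of choices of indices does not depend on $\F$. So $\cN$ has measure at most $2n^2p+O(1/|\F|)\leq\rho$ when $\F$ is large. Let $\omega\notin\cN$ and $\eps\neq\sigma$.

Suppose that some $h_i$ is given by one of the lines 1--5, and take such an $i$ with $|h_i|$ largest. Suppose its line is 1 or 3, with the index $j$. Then $B_j>h_i$, so $h_j$ is not given by lines 1--2. Hence $v_j\in\cA_j\subset Z_{ij}$, which is impossible. Suppose its line is 5. Then $h_j$ is not given by lines 1--4, so $(\omega_j,\eps_j)$ fits and $\cK_{ji}^*(\omega_j)$ meets $Z_{ij}'$, which is also impossible. Therefore $h_i=-B_t$ for some $t\leq n+1$, and $\sum_jh_j\leq-B_t+(n-1)A_{t+1}\leq-1$.

We may thus assume that all the pairs fit and $h_i=g_i$ for all $i$. If some $i$ has no profile, then $\sum g_j\leq-M/n\leq-1$. Otherwise fix a maximising profile for each $i$. No cycle in $\Gamma$ consists of active arrows, because the equations \eqref{eq:active} would add up to $\sum u_i(\gamma)=0$. So of the two chosen arrows between $i$ and $j$ exactly one is forward, and the chosen forward arrows form an acyclic tournament. In other words, there is a linear order on $[n]$ in which the backward arrows in the profile of $i$ lead exactly to the predecessors of $i$.

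An active backward arrow $(l,s,t)$ from $i$ to $j$ must have $s=\eps_j$. To see this, close it to a cycle $\gamma$ with the backward arrow $(1,-\eps_i,1)$ from $j$ to $i$. If $s=-\eps_j$, then, since both pairs fit, \eqref{eq:active} reads $u_i(\gamma)=(w_{ji}^{l,s}-w_{ij}^{1,-\eps_i})[\gamma]$, contrary to $\omega\notin\cN$.

Let the first index in the order with $\eps_i\neq\sigma_i$ have $\nu$ predecessors. The stakes along the order are then $1,2,\ldots,2^\nu,0,\ldots,0$, and
\[
\sum g_i=2n+4n\big((2^\nu-1)-2^\nu\big)=-2n.
\]
This proves (B).

\subsection{Proof of property (A)}

Fix $i$ and $G$. Write $G(v)$ and $G(v,w)$ for the sets of points of $G$ with the indicated initial entries. Call $(v,w,u)$ \emph{good} if $\PP_Z((v,w,u,Z)\in G)\geq\frac12$. A uniformly distributed triple is good with probability at least $1-a/8$.

\medskip\noindent\emph{Step 1: lists.}
For $j<i$, apply Lemma \ref{lm:lists}(ii), with $r=r_n$, to the family of the sets $Z_{ij}$ occurring in $G$. For $j>i$ and each $v$, apply it to the family of the sets $Z_{ij}$ occurring in $G(v)$. After padding, each application gives a \emph{first list}, made of distinct singletons $T_1,\ldots,T_k$ and two-element sets $T_{k+1},\ldots,T_L$ in $V$.

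For each $j\neq i$ and each $(v,w)$, apply Lemma \ref{lm:lists}(i), with $r=\Lambda$, to the family of the sets $Z_{ij}'$ occurring in $G(v,w)$. After padding, this gives a \emph{second list} of $L'$ elements of $\Lambda_{ji}\times V^2$.

If a family has probability less than $\frac12$, choose an arbitrary list of the same form instead. This does not happen for $G$, nor for $G(v)$ and $G(v,w)$ when some $(v,w,u)$ is good. All the lists depend on $G$ only.

\medskip\noindent\emph{Step 2: triples attached to $x_i$.}
Given $x_i$, $b\in[r_i]$ and a sign $\eps$, we define a triple $(v^b,w^{b,\eps},u^b)$. Put $v^b=\alpha_i^b$. For each $j\neq i$, use the first list for $j$ (and for $v^b$, if $j>i$) to define the entries of $w^{b,\eps}$:
\begin{equation}\label{eq:w}
w_{ij}^{l,\eps}=f_{ij}^{l,\eps}+\sum_{y\in T_l}y,\qquad w_{ij}^{l,-\eps}=f_{ij}^{l,-\eps},\qquad w_{ij}^{l,0}=P_{ij}^c(y)\ \text{ if }T_l=\{y\}.
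\end{equation}
Here $c=b$ if $j>i$ and $c=1$ if $j<i$. Thus, over all $b$ and $\eps$, \emph{each polynomial is evaluated at exactly $k$ points}, and these points are determined by the elements $\alpha_i^b$.

Let $\cL_j^b$ be the second list for $j$ and $(v^b,w^{b,+1})$. For each $b$ we assign a guess to every arrow from $i$ to $j$.
\begin{itemize}
\item For a backward arrow $(l,s,t)$, let $(\mu,y,y')$ be the $t$th entry of $\cL_j^b$ and let $S$ be the set in the label $\mu$. If $S\neq\{b\}$, the guess is $y-\sum_{b'\in S}\alpha_i^{b'}$. If $S=\{b\}$, it is $\alpha_i^{b'}$ for the least $b'\neq b$.
\item For a forward arrow $(c,b_0,t_0,\ldots,b_k,t_k)$, take the polynomial of degree at most $k$ whose value at $\alpha_i^{b_\nu}$ is the last component of the $t_\nu$th entry of $\cL_j^{b_\nu}$, for $\nu=0,\ldots,k$. The guess is its coefficient of degree $k$, or $0$ if two nodes coincide. It does not depend on $b$.
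\end{itemize}
For $\gamma\in\Gamma_i$ with the arrows $\mathsf a$ leaving and $\mathsf a'$ entering $i$, set
\[
u^b(\gamma)=\big(\guess(\mathsf a)-\secret(\mathsf a')\big)[\gamma].
\]
This depends on $x_i$ only. When $u_i=u^b$, every arrow whose guess equals its secret is active.

We claim that for fixed $b,\eps$ and random $x_i$, the triple $(v^b,w^{b,\eps},u^b)$ is uniformly distributed. First, $w^{b,\eps}$ is uniform given all the $\alpha_i^{b'}$, so $(v^b,w^{b,\eps})$ is uniform.

Next, condition on $\alpha_i^b$, all the $f_{ij}^{l,s}$ and all the polynomials. This fixes $v^b$, $w^{b,\pm1}$, the lists $\cL_j^b$ and the secrets of the arrows entering $i$. For a backward cycle $\gamma$, the value $u^b(\gamma)$ is a constant plus or minus a nonempty sum of the variables $\alpha_i^{b'}[\gamma]$ with distinct $b'\neq b$. Different cycles use different coordinates, so these values are conditionally independent and uniform.

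Finally, condition instead on all the $\alpha_i^{b'}$, all the $f_{ij}^{l,s}$, and the $k$ values of each polynomial used in \eqref{eq:w}. This fixes $v^b$, $w^{b,\eps}$, all the guesses and the values of $u^b$ on backward cycles. The coefficients $\xi_{ij}^c$ remain independent and uniform. For a forward cycle $\gamma$, the value $u^b(\gamma)$ is a constant minus some $\xi_{ij}^c[\gamma]$. So these values are conditionally independent and uniform too, and the claim follows.

\medskip\noindent\emph{Step 3: the measure.}
Call $b$ \emph{successful} if the triples for both signs are good. This has probability at least $1-a/4$. By Markov's inequality, and since $\F$ is large, with probability at least $1-a$ there are at least $r_i/2$ successful indices and the $\alpha_i^b$ are distinct. Fix such an $x_i$. From now on $b$ ranges over the successful indices. Put
\[
G_1=G\times\{1\},\qquad G_2=\bigcup_bG(v^b)\times\{1\},\qquad G_3=\bigcup_bG(v^b,w^{b,+1})\times\{1\}.
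\]
Let $G_4$ contain, for each $b$ and $\eps$, one point $(\omega_i,\eps)$ such that $\omega_i\in G$ begins with $(v^b,w^{b,\eps},u^b)$. Let $U_m$ be the uniform probability measure on $G_m$, and write $(A_m',B_m')$, $m=1,2,3$, for $(A_i,B_i)$, $(A_{n+1},B_{n+1})$, $(A_{n+2},B_{n+2})$. We take $\pi$ proportional to
\[
\tilde\pi=U_4+\sum_{m=1}^3\frac{U_m}{4B_m'}.
\]

Fix $\sigma$ and the remaining coordinates of $x$. For $m\leq3$, say that $G_m$ \emph{scores} if the condition in line $2m-1$ of the table holds at one of its points. Line 2 never applies on $G_2\cup G_3\cup G_4$. If neither $G_1$ nor $G_2$ scores, then each $\cA_j$ is missed by the relevant families, so it contains a set $T_l$ from each first list used for $j$. By \eqref{eq:w}, all points of $G_3\cup G_4$ then fit. It follows that for $m\leq3$,
\begin{equation}\label{eq:floor}
h_i\geq-B_m'\ \text{ on }G_m\cup\ldots\cup G_4,\quad\text{provided that no }G_{m'}\text{ with }m'<m\text{ scores}.
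\end{equation}

Suppose that $G_m$ is the first set which scores. At the scoring point no earlier negative line applies, so $h_i\geq A_m'$ there. By \eqref{eq:floor}, the negative values cost at most $\frac14$ in each of the terms of $\tilde\pi$ with index at most $m$. The other terms have total mass at most $2$. Hence
\[
\int h_i\,\mathrm d\tilde\pi\geq\frac{A_m'}{4B_m'|\Omega_i|}-\frac34-2B_m'\geq B_m'-\frac34>0.
\]

Suppose now that no set scores. By \eqref{eq:floor}, the terms with $m\leq3$ contribute at least $-\frac34$. On $G_4$ we have $h_i\geq g_i$, so it suffices to show that $\int g_i\,\mathrm dU_4\geq1$.

Fix $j\neq i$. Since $G_3$ does not score, for every $b$ some entry of $\cL_j^b$, say the $t$th, belongs to $\cK_{ji}(x)$. Let $(l,s,S,c)$ be its label. If $S\neq\{b\}$, then the guess of the backward arrow $(l,s,t)$ is $f_{ji}^{l,s}$, so this arrow is active for $u^b$. If $S=\{b\}$, then the last component of the entry is $P_{ji}^c(\alpha_i^b)$. Should the second case occur for more than $kr_{i-1}$ indices $b$, some $k+1$ of them share the same $c$, because $|C_{ji}|\leq r_{i-1}$. They define a forward arrow with guess $\xi_{ji}^c$, and this arrow is active for every $u^b$. In either case, there is an active arrow from $i$ to $j$ for all but at most $kr_{i-1}$ indices $b$.

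Thus the proportion of successful indices with no profile is at most $2nkr_{i-1}/r_i=1/(M+2)$. For any other $b$, the two corresponding points of $G_4$ have the same profiles and opposite signs, so the average of $g_i$ over them is at least $2$. Consequently,
\[
\int g_i\,\mathrm dU_4\geq2-\frac{M+2}{M+2}=1.
\]
This proves (A), and with it Proposition \ref{pr:model} and Theorem \ref{thm:one}.\hfill$\square$

\section{Proof of Theorem \ref{thm:explicit}}

Again let $\lambda=1$, and fix a continuous seminorm. We use the function
\[
\varphi(y)=\E_\eps\big(\|{\sum}\eps_iy_i\|-1\big)_+
\]
from \cite{BT}, but compose it with $\psi(t)=t/(1+2t)$ instead of truncating it, and bound it by the spectral argument of Lata\l a and Oleszkiewicz \cite{LO}.

Fix $y$ and put $f=\|\sum\eps_iy_i\|$, $g=(f-1)_+$. The triangle inequality gives $\sum_if^i\geq(n-2)f$, and $g-g^i\leq f-f^i$ wherever $g>0$. As $g$ is even, its part of degree one vanishes. So by \eqref{eq:energy} and \eqref{eq:signs},
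\[
2\Var g\leq\cE(g)\leq\E gf=\E g^2+\E g,
\]
that is, $\E g^2\leq\varphi(y)+2\varphi(y)^2$. Since $\varphi(y)^2\leq\p{g>0}\E g^2$, we get
\begin{equation}\label{eq:psiup}
\psi(\varphi(y))\leq\PP_\eps\big(\|{\sum}\eps_iy_i\|>1\big).
\end{equation}

Let $\delta_i$ be independent Bernoulli variables with mean $1/\kappa$. Fix $x\in E^n$, and write $\delta x=(\delta_ix_i)_{i\leq n}$ and $r=\PP_\eps(\|\sum\eps_ix_i\|>(1+\alpha)\kappa)$. The function $\varphi$ is convex, and even in each variable, so
\[
\varphi(\delta x)\leq\varphi(x)\leq\kappa\varphi(x/\kappa)+\kappa-1,\qquad\E_\delta\varphi(\delta x)\geq\varphi(x/\kappa)\geq\alpha r.
\]
Therefore
\begin{equation}\label{eq:psilow}
\E_\delta\psi(\varphi(\delta x))\geq\frac{\varphi(x/\kappa)}{2\kappa-1+2\kappa\varphi(x/\kappa)}\geq\frac{\alpha r}{2\kappa-1+2\kappa\alpha}.
\end{equation}
Since $\delta_iX_i\prec_{(1,1)}Y_i$ and $\psi$ is increasing, \eqref{eq:swap} gives $\E\psi(\varphi(\delta X))\leq\E\psi(\varphi(Y))$ for $X=(X_i)_{i\leq n}$ and $Y=(Y_i)_{i\leq n}$. Combining this with \eqref{eq:psiup} and \eqref{eq:psilow}, we arrive at
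\[
\p{\|{\sum}X_i\|>(1+\alpha)\kappa}\leq\Big(2\kappa+\frac{2\kappa-1}\alpha\Big)\p{\|{\sum}Y_i\|>1},
\]
which is the assertion.\hfill$\square$

\end{document}
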